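\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fr}{\mathfrak r}
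\newcommand{\low}[1]{[\![#1]\!]}

\title[Free-boundary incompressible elastodynamics]{Free-boundary incompressible elastodynamics: well-posedness in every dimension and the sharp threshold at zero surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study incompressible neo-Hookean elastodynamics with a free boundary on which the stress balances a surface tension $\sigma\ge0$. For $\sigma>0$ we prove local well-posedness in the sense of Hadamard in every dimension $d\ge2$, on any smooth bounded domain, in $H^m$ for each integer $m>d/2+2$. This extends a theorem of Gu and Lei for a two-dimensional strip. If the ratio of tangential to normal stretch on the boundary exceeds Biot's constant $r_*\approx0.2956$, the lifespan and the estimates are uniform down to $\sigma=0$, and the solutions converge at the rate $O(\sigma)$. The constant is sharp for the nonlinear problem. When $\sigma=0$ and the ratio is below $r_*$ at some point, generic compatible data have no $H^m$ solution on any time interval.
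\end{abstract}

\maketitle

\section{Introduction}

Rubber and soft gels are commonly modelled as incompressible neo-Hookean materials. In the region $\Omega(t)\subset\R^d$ occupied by such a body, the velocity $u$, the pressure $P$ and the deformation tensor $F$ satisfy
\begin{equation}\label{euler}
\pa_tu+u\cdot\nabla u+\nabla P=\Div(FF^T),\quad \pa_tF+u\cdot\nabla F=\nabla u\,F,\quad \Div u=0,\quad\Div F^T=0.
\end{equation}
The boundary is carried by the flow, and the forces on it are in balance:
\begin{equation}\label{balance}
(-PI+FF^T-I)n=-\sigma\kappa n\quad\text{on }\pa\Omega(t).
\end{equation}
Here $n$ is the outward unit normal, $\kappa$ is the sum of the principal curvatures, and $\sigma\geq0$.

Gu and Lei \cite{GL} proved local existence and uniqueness for this problem in a two-dimensional periodic strip, with $\sigma>0$ and a flow map in $H^4$. We remove the restrictions on the dimension and the domain, and we determine when surface tension can be dispensed with.

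\subsection{Reformulation in Lagrangian coordinates}
Let $\Omega$ be a bounded connected smooth domain in $\R^d$ or the slab $\mathbb T^{d-1}\times(0,1)$, with boundary $\Gamma$ and outward unit normal $N$. Let $\eta$ be the flow map, with $\eta(0)$ an embedding. In the slab, $\eta$ is a fixed linear map plus a periodic one, and norms are taken over one period. Set
\[
F=\nabla\eta,\qquad A=\cof F,\qquad \nu=AN,\qquad n=\nu/|\nu|,\qquad q=P\circ\eta+1 .
\]
With a body force $h$, which may be zero, \eqref{euler}--\eqref{balance} become
\begin{equation}\label{main}
\begin{cases}
\eta_{tt}-\Delta\eta+A\nabla q=h,\qquad \det F=1&\text{in }\Omega,\\
FN=(q-\sigma\kappa)\nu&\text{on }\Gamma,\\
(\eta,\eta_t)|_{t=0}=(\eta_0,\eta_1).
\end{cases}
\end{equation}

\subsection{Main results}
Fix $d\ge2$ and an integer $m>d/2+2$. For $d=2,3$ this allows $m=4$. We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, and $\bn$ for derivatives along $\Gamma$. Define
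\[
\fE(t)=\sum_{j=0}^m\|\pa_t^j\eta\|_{m-j}+\sum_{j=0}^{m-2}\|\pa_t^jq\|_{m-1-j}+\sqrt\sigma\,|n\cdot\bn\pa_t^{m-1}\eta|_0 .
\]
A \emph{solution} on $[0,T]$ always means one with $\fE\in L^\infty(0,T)$. Forces belong to the Banach space
\[
\cG=\Big\{h\in\bigcap_{j\le m-2}C^j([0,1];H^{m-2-j}):\ \pa_t^{m-1}h\in L^1(0,1;L^2)\Big\}.
\]
The compatibility conditions on the data are given in Section \ref{s:comp}.

Let $r_*=0.2955\ldots$ be the real root of $r^3+r^2+3r-1$, and put
\[
\fr(\eta)=\min_{x\in\Gamma}\ \min_{e\perp N,\ |e|=1}\frac{|Fe|}{|FN|},\qquad \mu(\eta)=\max\{\sigma,\ \fr(\eta)-r_*\}.
\]

\begin{theorem}\label{t:lwp}
Given $M_0,c_0>0$, there are $T,C>0$ with the following property. Suppose that $0\le\sigma\le M_0$, that $(\eta_0,\eta_1,h)$ is compatible, and that
\[
\fE(0)+\|h\|_\cG\le M_0,\qquad \mu(\eta_0)\ge c_0 .
\]
Then \eqref{main} has a unique solution on $[0,T]$, and $\sup_{[0,T]}\fE\le C$. Each function whose norm occurs in $\fE$ is continuous in time in that norm. For fixed $\sigma$, these functions depend continuously, uniformly on $[0,T]$, on their initial values and on $h\in\cG$.
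\end{theorem}

Thus for $\sigma>0$ there is no restriction on the deformation. The case $d=2$, $m=4$, $h=0$ of the strip is the setting of \cite[Theorem 1.1]{GL}. The other boundary terms in the energy of that paper are controlled by Lemma \ref{l:n} below. When $\fr(\eta_0)>r_*$, the lifespan does not depend on $\sigma$, and we have a rate of convergence.

\begin{theorem}\label{t:limit}
Let $\eta$ and $\tilde\eta$ be solutions from Theorem \ref{t:lwp} with the same $M_0,c_0$ and with surface tensions $\sigma\le\tilde\sigma$. Put $u=\tilde\eta-\eta$ and $\delta(t)=\|u\|_1+\|u_t\|_0+\sqrt\sigma|u\cdot n|_1$. Then
\[
\sup_{[0,T]}\delta\le C\big(\delta(0)+\|\tilde h-h\|_{L^1_tL^2}+\tilde\sigma-\sigma\big).
\]
\end{theorem}

Take $\sigma=0$ and data that differ by $O(\tilde\sigma)$. The zero surface tension limit then holds at the rate $O(\tilde\sigma)$ in $H^1\times L^2$, and by interpolation it holds in $H^s\times H^{s-1}$ for all $s<m$.

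Our last result shows that the hypothesis on $\mu$ cannot be relaxed.

\begin{theorem}\label{t:ill}
Let $\sigma=0$ and fix $h\in\cG$, for example $h=0$. Let $\cD\subset H^m\times H^{m-1}$ be the set of compatible pairs $(\eta_0,\eta_1)$. Then $\cD$ is a smooth Banach manifold, and the following hold.
\begin{enumerate}
\item[(i)] In the open set $\cD\cap\{\fr<r_*\}$, the data that have a solution on some interval $[0,T]$, $T>0$, form a meagre subset.
\item[(ii)] A point of $\cD$ has a neighbourhood in $\cD$ consisting of data with solutions if and only if $\fr(\eta_0)>r_*$.
\end{enumerate}
\end{theorem}

For example, the compressed slab $\eta=(\ell x_1,x_2,\dots,x_{d-1},x_d/\ell)$ with $0<\ell\le1$ is an equilibrium with $h=0$ and $\fr=\ell^2$. For $\sigma=0$, the problem is well posed near it exactly when $\ell>\sqrt{r_*}\approx0.5437$. For $\sigma>0$, it is well posed near it for every $\ell$.

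We do not claim that the range of $m$ is optimal, and we do not decide whether an individual datum with $\fr=r_*$ has a solution. The inviscid limit, which is also treated in \cite{GL}, is not considered here.

\subsection{Strategy of the proof}
Following Dafermos and Hrusa \cite{DH}, we estimate the highest time derivative $w=\pa_t^{m-1}\eta$ and recover spatial regularity from an elliptic system. The difficulty is that both the constraint on $w$ and the direction in which surface tension acts depend on time. We pull $w$ back to $A^Tw$, as Lindblad does for the Euler equations \cite{Lin}, and add a corrector. The resulting good unknown is exactly divergence free, and its normal trace is the quantity controlled by surface tension. It satisfies a symmetric wave equation in a fixed Hilbert space. A half-space computation gives coercivity when $\mu>0$.

To construct solutions we apply $(1+\ep\pa_t)^2$ to the internal force. This turns the problem into an ordinary differential equation in $H^m\times H^{m-1}$ that preserves the constraint and the boundary conditions exactly.

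For Theorem \ref{t:ill} we add a concentrated bump to the data near a boundary point and blow up at that point. The limit would be a bounded-energy solution in a half-space with a nonzero unstable component, which is impossible.

\subsection{A review of related results}
For $\sigma=0$ the closest work is that of Ebin and Simanca \cite{ES1,ES2}. They prove local well-posedness for traction-free incompressible bodies under a coercivity hypothesis on the stored energy; see also the summary in \cite[Section 2]{Sim}. Existence at $\sigma=0$ under a coercivity assumption is therefore not new. What is added here is the optimal range, the uniformity in $\sigma$, and the nonlinear converse. The constant $r_*$ comes from Biot's linear analysis of a compressed half-space \cite{Biot}; see \cite{DO} for the corresponding surface waves. The Dirichlet problem is treated in \cite{HR}.

For $\sigma>0$ we use the observation of \cite{GL} that the tangential part of \eqref{balance} is a condition on $\nabla\eta$ alone. Gu and Mei \cite{GM} study a compressible analogue. The results of \cite{GW,LWZ}, and Xu's three-dimensional results with surface tension \cite{Xu1,Xu2}, concern the boundary condition $F^Tn=0$. That condition forces $\det F=0$ on the boundary, so it does not cover \eqref{main}.

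\subsection{Outline of the paper}
Sections \ref{s:not} and \ref{s:comp} fix the notation and the compatibility conditions, and Section \ref{s:pre} contains the linear tools. The approximate system is introduced in Section \ref{s:app} and estimated in Section \ref{s:est}. Theorems \ref{t:lwp} and \ref{t:limit} are proved in Section \ref{s:lwp}, and Theorem \ref{t:ill} in Section \ref{s:ill}. The Appendix prepares the data for the approximate system.

\section{Notation}\label{s:not}

Put $k=m-2$, so that $k>d/2$ and $k\ge2$. A subscript $j$ on a time-dependent quantity denotes $\pa_t^j$, and
\[
z=\eta_k,\qquad w=\eta_{k+1}.
\]
A prime, as in $A'[\nabla u]$ or $\kappa'[u]$, denotes the derivative with respect to $\eta$. We extend $N$ smoothly to $\bar\Omega$ and write $\Pi=I-N\otimes N$.

In local coordinates on $\Gamma$, let $g_{ab}=\pa_a\eta\cdot\pa_b\eta$ and $e^a=g^{ab}\pa_b\eta$. Then $\nabla_g=e^a\pa_a$, $\Div_g=e^a\cdot\pa_a$, $\Delta_g=\Div_g\nabla_g$, $dS_g=|\nu|dS$ and $\kappa=\Div_gn$.

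For $0\le l\le k$ let
\[
\bX^l=H^{l+2}\times H^{l+1},\qquad \bY^l=H^l\times H^{l+1}\times H^{l+1/2}(\Gamma)\times\big(H^{l+1/2}+\sigma H^{l-1/2}\big)(\Gamma).
\]
The third factor consists of tangent fields. The last factor has the norm $|(1+\sigma\langle\bn\rangle)^{-1}\cdot|_{l+1/2}$. A \emph{state} is a pair $U=(\eta,q)\in\bX^k$. A \emph{jet} is an element $\bU=(U_0,\dots,U_k)$ of $\bJ=\prod_j\bX^{k-j}$, and time derivatives of functions of a jet are computed formally. We also use the weaker seminorm
\[
\low{\bU}=\sum_{j\le k}\|\eta_j\|_{m-1-j}+\sum_{j<k}\|q_j\|_{k-j}.
\]
Finally,
\[
\cH=\{\Phi\in L^2:\Div\Phi=0\},\qquad \cV=\{\Phi\in\cH:\ \|\Phi\|_\cV:=\|\Phi\|_1+\sqrt\sigma|\Phi\cdot N|_1<\infty\}.
\]
Smooth divergence-free fields are dense in both spaces, and $|\Phi\cdot N|_{-1/2}\le C\|\Phi\|_0$ on $\cH$.

Constants $C$ may depend on a bound $M$ for the jets involved and, where $\mu>0$ is assumed, on a lower bound for $\mu$. Constants $C_0$ depend only on $M_0$ and $c_0$. Both are uniform in $\sigma\in[0,M_0]$.

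\section{The compatibility conditions for the initial data}\label{s:comp}

Set
\[
\beta=|FN|^2,\qquad p=q-\beta,\qquad \cT=F-\beta A,\qquad f=-\Delta\eta+A\nabla q=-\Div\cT+A\nabla p .
\]
Suppose $\det F=1$, so that $FN\cdot\nu=1$. Then $FN$ is parallel to $\nu$ exactly when $\Pi F^TFN=0$, and in that case $FN=\beta\nu$ and $\beta=|\nu|^{-2}$. The boundary condition in \eqref{main} is therefore equivalent to
\[
\Pi F^TFN=0\ \ (\text{that is, }\cT N=0),\qquad p=\sigma\kappa .
\]
Define
\[
\cN(U)=\big(f,\ \det F-1,\ \Pi F^TFN,\ p-\sigma\kappa\big)\in\bY^k,
\]
and let $\cL_U$ be its derivative. A state, a jet or a curve is \emph{constrained} if the last three components of $\cN$ vanish. For a jet this is required of $\cN_j$ for all $j\le k$.

The data are \emph{compatible} if $(\eta_0,\eta_1)$ extends to a constrained jet $\bU$, together with $\eta_{k+1}\in H^1$ and $\eta_{k+2}\in L^2$, such that $\sqrt\sigma\,n\cdot\bn\eta_{k+1}\in L^2(\Gamma)$ and
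\begin{equation}\label{rec}
\eta_{j+2}=h_j(0)-f_j,\qquad (\det F)_{j+2}=0,\qquad q_j|_\Gamma=\beta_j+\sigma\kappa_j\qquad(0\le j\le k).
\end{equation}
Substituting the first equation into the second gives a Dirichlet problem for $\Div(A^TA\nabla q_j)$. Its data involve only $\eta_i$ with $i\le j+1$ and $q_i$ with $i<j$. Hence \eqref{rec} determines the extension uniquely, and $\fE(0)$ is well defined.

Compatible families for Theorem \ref{t:limit} are easy to find. Given a smooth compatible jet for $\sigma=0$, keep the $\eta_j$ and add to $q$ an extension $\sigma E\kappa$ of $\sigma\kappa$. Then add to $h$ the Taylor polynomial in $t$ of order $k$ of $\sigma A\nabla E\kappa$.

\section{Preliminaries}\label{s:pre}

\subsection{Product estimates}
We say that a function has \emph{weight} $a\ge0$ if it is bounded in $H^{k-a}(\Omega)$, or in $H^{k-a-1/2}(\Gamma)$ for a function on $\Gamma$. Since $k>d/2$, the Sobolev product law says that weights add under multiplication, provided that their sum is at most $k$. Functions of weight $0$ are bounded, and on $\Gamma$ they multiply $H^s$ for $|s|\le k-\frac12$.

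For a bounded jet with $w$ bounded in $H^1$, and for a smooth function $a=a(x,\nabla\eta)$, the weights are
\begin{equation}\label{weights}
\eta_j:\ (j-2)_+,\qquad \nabla\eta_j,\ a_j:\ (j-1)_+,\qquad a_j-a'[\nabla\eta_j]:\ (j-2)_+,\qquad \nabla^2\eta_j,\ \nabla q_j:\ j .
\end{equation}
The same holds on $\Gamma$ with $\bn$ in place of $\nabla$. The first three entries include $j=k+1$. Any expression bounded by these rules is also a Lipschitz function of its arguments on bounded sets.

\subsection{Geometric identities}
The Piola identity gives $A:\nabla u=\Div(A^Tu)$. We also use the standard formulas
\begin{equation}\label{geom}
\kappa'[u]=-\Delta_g(u\cdot n)+u\cdot\Delta_gn,\qquad \Delta_gn=\nabla_g\kappa-|\nabla_gn|^2n .
\end{equation}

\begin{lemma}\label{l:n}
For a bounded constrained jet, $\sigma|n_j|_{k+3/2-j}\le C$ for $0\le j\le k$. In these norms $\sigma n_j$ is a Lipschitz function of the jet.
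\end{lemma}

\begin{proof}
By \eqref{geom}, $(1-\Delta_g)(\sigma n)=\sigma n-\nabla_gp+\sigma|\nabla_gn|^2n$. The $j$th time derivative of the right side has weight $j$. By induction on $j$, so do the terms in which time derivatives fall on the coefficients of $\Delta_g$. Since $g\in H^{k+1/2}$, the operator $1-\Delta_g:H^{s+2}\to H^s$ is invertible for $-\frac32\le s\le k-\frac12$.
\end{proof}

\subsection{The half-space problem and G\aa rding's inequality}\label{ss:half}
For a constrained state, define the symmetric form
\[
Q(u,\phi)=\int_\Omega\big(\nabla u-\beta A'[\nabla u]\big):\nabla\phi+\sigma\int_\Gamma\nabla_g(u\cdot n)\cdot\nabla_g(\phi\cdot n)\,dS_g .
\]
Freeze the coefficients at $x_0\in\Gamma$, and use the coordinates $y=F(x_0)(x-x_0)$, rotated so that the domain becomes $\{y_d>0\}$. The matrix $B=FF^T$ satisfies $Bn=\beta n$. On divergence-free fields the first integral becomes
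\[
Q_\infty(u,\phi)=\int_{y_d>0}B_{ij}\,\pa_iu\cdot\pa_j\phi+\beta\,\pa_iu_j\,\pa_j\phi_i .
\]
For a tangential frequency $\xi$, define $r=r(\xi)>0$ by $B\xi\cdot\xi=\beta r^2|\xi|^2$. The minimum of $r$ over $\xi$ and $x_0$ is $\fr$.

Scale so that $|\xi|=1$. A divergence-free mode has the form $e^{i\xi\cdot y'}(i\varphi'\xi+u^\perp,\varphi)$, where $u^\perp\perp\xi$ and primes on $\varphi$ denote $d/dy_d$. Its contribution to $Q_\infty/\beta$ is the sum of $\int_0^\infty|\pa_du^\perp|^2+r^2|u^\perp|^2$ and
\begin{multline}\label{square}
\int_0^\infty\big(|\varphi''|^2+(1+r^2)|\varphi'|^2+r^2|\varphi|^2\big)-2\operatorname{Re}\varphi'(0)\overline{\varphi(0)}\\
=\int_0^\infty|\varphi''+(1+r)\varphi'+r\varphi|^2+(1+r)\Big|\varphi'(0)-\frac{1-r}{1+r}\varphi(0)\Big|^2+\frac{r^3+r^2+3r-1}{1+r}|\varphi(0)|^2 .
\end{multline}
The identity follows by expanding the square and integrating the cross terms.

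\begin{lemma}\label{l:gard}
If $\mu>0$ and $A:\nabla u=0$, then $Q(u,u)\ge C^{-1}(\|u\|_1^2+\sigma|u\cdot n|_1^2)-C\|u\|_0^2$.
\end{lemma}

\begin{proof}
The operator $\pa^2+(1+r)\pa+r$ has the negative roots $-1$ and $-r$. So the first integral on the right of \eqref{square}, together with $\varphi(0)$ and $\varphi'(0)$, controls $\varphi$ in $H^2$. For divergence-free $u$ this gives
\[
Q_\infty(u,u)\ge c\|\nabla u\|_0^2-C_1|u_d|_{\dot H^{1/2}}^2,
\]
with $C_1=0$ if $\fr-r_*$ is bounded below by a positive constant. For general $u$, subtract a field with zero trace and the same divergence. This costs $C\|\Div u\|_0^2$.

Now localize by a fine partition $\sum\chi_i^2=1$. In interior patches the second term of $Q$ is a null Lagrangian. The errors from freezing the coefficients are at most $\frac c2\|u\|_1^2+C\|u\|_0^2$. In the remaining case $\sigma$ is bounded below, and $C_1|u\cdot n|_{1/2}^2$ is absorbed by interpolating between $|u\cdot n|_1$ and $|u|_0\le C\|u\|_0^{1/2}\|u\|_1^{1/2}$.
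\end{proof}

\subsection{Elliptic estimates}
Let $U$ be constrained, and let $\cL_U(u,\pi)=(y_1,0,y_3,y_4)$ with $y_4\in L^2(\Gamma)$. Linearizing $F^T\cT N=F^TFN-\beta\det F\,N$ gives $\cT'[\nabla u]N=Ay_3$. Multiply $y_1$ by $u$, integrate by parts and use \eqref{geom}. Since $\sigma\Delta_gn$ has weight $0$ and $|u\cdot\nu|_{-1/2}\le C\|u\|_0$, we get
\begin{equation}\label{green}
\Big|\int_\Omega y_1\cdot u-Q(u,u)\Big|\le C\|u\|_1\|u\|_0+C(|y_3|_0+|y_4|_0)|u|_0 .
\end{equation}
Write $\cI(u,\pi)=(u,0,0,0)$.

\begin{proposition}\label{p:ell}
Let $U$ be a constrained state with $\mu>0$, and let $0\le l\le k$. Then
\begin{equation}\label{ell}
\|(u,\pi)\|_{\bX^l}\le C\big(\|\cL_U(u,\pi)\|_{\bY^l}+\|u\|_0\big),
\end{equation}
and $\cL_U+\lambda\cI:\bX^l\to\bY^l$ is invertible for $\lambda\ge C$.
\end{proposition}

\begin{proof}
Up to invertible constant factors, the frozen principal part at a boundary point is
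\[
-B_{ij}\pa_i\pa_ju+\nabla\pi,\qquad\Div u,\qquad (\pa_du_a+\pa_au_d)_{a<d},\qquad \pi-2\beta\pa_du_d+\sigma\Delta_{y'}(u\cdot n).
\]
First consider the slip problem, in which $\theta=u\cdot n$ is prescribed instead of the last expression. A decaying mode with zero data has $Q_\infty=0$ and $\varphi(0)=0$, so it vanishes by \eqref{square}. This is the complementing condition, and the estimates of \cite{ADN} apply.

Subtract the slip solution with the given first three data and $\theta=0$. What remains is, at each frequency, the minimizer of $Q_\infty$ with given $\hat\theta$. By \eqref{square} the last equation becomes
\[
\Big(\beta|\xi|\frac{r^3+r^2+3r-1}{1+r}+\sigma|\xi|^2\Big)\hat\theta=-\hat y_4+\hat y_5,
\]
where $|y_5|_{l+1/2}$ is controlled by the slip estimate. Since $\mu>0$, the multiplier is at least $c|\xi|(1+\sigma|\xi|)$ for $|\xi|\geq C$. This bounds $|\theta|_{l+3/2}$ and proves the model estimate, up to terms of lower order.

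The principal coefficients lie in $H^{k+1}\subset C^1$, and the others have weight $0$. Errors that come from $\sigma\kappa'$ are measured in $\sigma H^{l-1/2}$. Hence the usual localization is uniform in $\sigma$. It gives \eqref{ell} with an extra term $\|\pi\|_0$. The first equation controls $\|\nabla\pi\|_{-1}$ and the last controls $\int_\Gamma\pi$, in terms of the data and $\|u\|_{7/4}$. Interpolation removes the extra term.

For large $\lambda$, injectivity follows from \eqref{green} and Lemma \ref{l:gard}. To compute the index, discard the compact terms of lower order and deform $(B,\beta)$ linearly to $(I,1)$. The relations $Bn=\beta n$ and $\mu>0$ persist, so the operators remain semi-Fredholm. Then replace $\eta$ by a nearby smooth map. For $\sigma=0$ we reach the Stokes system with traction conditions. For $\sigma>0$ we reach the Stokes system with slip conditions, up to a compact term and the invertible factor $1-\Delta_g$. Both are formally self-adjoint elliptic problems, so the index is zero.
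\end{proof}

\begin{lemma}\label{l:nonlin}
For bounded jets $\bU,\tilde\bU$ with determinants at least $\frac12$, and for $0\le j\le k$,
\[
\|\cN_j(\bU)-\cN_j(\tilde\bU)-\cL_{\tilde U_0}(U_j-\tilde U_j)\|_{\bY^{k-j}}\le C\low{\bU-\tilde\bU}.
\]
If both jets are constrained and $\mu(\tilde\eta_0)>0$, it follows that
\begin{equation}\label{lip}
\|U_j-\tilde U_j\|_{\bX^{k-j}}\le\tilde C\|f_j-\tilde f_j\|_{k-j}+C\low{\bU-\tilde\bU},
\end{equation}
where $\tilde C$ is the constant in \eqref{ell} for $\tilde U_0$.
\end{lemma}

\begin{proof}
Take one spatial derivative of $\det F$, $\beta$ and $\Pi F^TFN$ in $\Omega$. Each nonlinear expression, including $\kappa$ on $\Gamma$, then has the form $aD+c$. Here $a,c$ are smooth functions of $(x,\nabla\eta)$ and $D=(\nabla^2\eta,\nabla q)$. We must estimate the difference of the $j$th time derivatives with weight $j$.

When measured by $\low{\bU-\tilde\bU}$, the difference $a_i-\tilde a_i$ has weight $i$, and $D_i-\tilde D_i$ has weight $i+1$ for $i<k$. So $(a_i-\tilde a_i)D_{j-i}$ has weight $j$, and so does $\tilde a_i(D_{j-i}-\tilde D_{j-i})$ for $i\ge1$. The same is true of $c_j-\tilde c_j$ and of the lower-order part of $\cL$. The only term left is $\tilde a(D_j-\tilde D_j)$, which is the principal part of $\cL$.
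\end{proof}

\subsection{A linear evolution equation}
Along a constrained curve, set $\sQ(W,\Phi)=Q(FW,F\Phi)$. We have
\[
A:\nabla(FW)=\Div W,\qquad FW\cdot n=W\cdot N/|\nu| .
\]
Since $F_t$ and $\nu_t$ have weight $0$, both $\sQ$ and $\sQ_t$ are bounded forms on $\cV$. If $\mu>0$, then $\sQ$ satisfies G\aa rding's inequality on $\cV$ by Lemma \ref{l:gard}.

\begin{lemma}\label{l:lin}
Suppose that $\mu$ is bounded below on $[0,T]$ by a positive constant. Let $W\in L^\infty\cV$ with $W_t\in L^\infty\cH$ satisfy
\begin{equation}\label{lin}
\frac d{dt}\int_\Omega FW_t\cdot F\Phi+\sQ(W,\Phi)=S^1(\Phi)+S^2(\Phi)\qquad(\Phi\in\cV),
\end{equation}
where $S^1\in L^1\cH'$ and $S^2\in W^{1,1}\cV'$. Then $W\in C\cV\cap C^1\cH$, and
\[
\|W(t)\|_\cV+\|W_t(t)\|_0\le C\Big(\|W(0)\|_\cV+\|W_t(0)\|_0+\|S^2(0)\|_{\cV'}+\int_0^t\|S^1\|_{\cH'}+\|S^2_t\|_{\cV'}\Big).
\]
\end{lemma}

\begin{proof}
This is the standard argument of \cite[Chapter 3]{LM}. If $W$ is smooth in time, take $\Phi=W_t$, integrate $S^2(W_t)$ by parts in time, and apply Gronwall's inequality. In general, mollify in time, using a one-sided kernel near the endpoints. The two forms are Lipschitz in $t$. By Friedrichs' lemma, the mollifications solve \eqref{lin} with sources converging in $L^1\cH'+W^{1,1}\cV'$. Applying the estimate from a Lebesgue point, in both time directions, shows that they are Cauchy in $C\cV\cap C^1\cH$.
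\end{proof}

\section{The approximate system}\label{s:app}

We look for a constrained curve $U(t)$ such that
\begin{equation}\label{approx}
\eta_{tt}+(1+\ep\pa_t)^2f=h^\ep,\qquad h^\ep\in C^\infty([0,1];H^k).
\end{equation}
To find it, we solve $\cI U_{tt}+(1+\ep\pa_t)^2\cN(U)=(h^\ep,0,0,0)$, that is,
\begin{equation}\label{ode}
(\cI+\ep^2\cL_U)U_{tt}=(h^\ep,0,0,0)-\cN(U)-2\ep\cL_UU_t-\ep^2\cN''(U)[U_t,U_t].
\end{equation}
By Proposition \ref{p:ell}, for small $\ep$ this is a smooth ordinary differential equation in $\bX^k$ near each constrained state with $\mu>0$. The last three components of $\cN(U)$ are annihilated by $(1+\ep\pa_t)^2$. They therefore stay zero if they vanish initially together with their first derivatives.

The following proposition is proved in the Appendix.

\begin{proposition}\label{p:data}
Under the hypotheses of Theorem \ref{t:lwp}, there are a sequence $\ep\to0$, forces $h^\ep\to h$ in $\cG$, and constrained local solutions of \eqref{approx} with the following properties. Their initial jets converge in $\bJ$ to the given jet, and at $t=0$
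\[
\|w\|_1+\sqrt\sigma|n\cdot\bn w|_0+\ep\sum_{j\le k}\|f_{j+1}\|_{k-j}\le C_0 .
\]
\end{proposition}

\section{Uniform a priori estimates}\label{s:est}

In Sections \ref{ss:good} and \ref{ss:top}, $U(t)$ is any constrained curve with $\|\bU\|_\bJ+\|w\|_1\le M$, with $w_t\in L^\infty L^2$, and with $\sqrt\sigma\,n\cdot\bn w\in L^\infty L^2(\Gamma)$. We assume neither an equation of motion nor $\mu>0$.

\subsection{The good unknown}\label{ss:good}
Put $\theta=n\cdot w+(k+1)n_1\cdot z$.

\begin{lemma}\label{l:good}
There is a field $K=K(\bU)$ such that $W=A^Tw+K$ satisfies
\[
\Div W=0,\qquad W\cdot N=|\nu|\theta+c(t)\ \text{ on }\Gamma,\qquad |c(t)|\le C .
\]
With $Y=FW_t-w_t$, we have
\[
\|K\|_2+\|K_t\|_1+\|Y\|_1\le C,\qquad \|Y_t\|_0\le C(1+\|w_t\|_0).
\]
In these norms, $K_t$ and $Y$ are Lipschitz functions of $(\bU,w)$, and $Y_t$ is a Lipschitz function of $(\bU,w,w_t)$.
\end{lemma}

\begin{proof}
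Write $\det\nabla\eta=D(\eta,\dots,\eta)$, with $D$ symmetric and $d$-linear. Polarizing the Piola identity gives
\[
D(u^1,\dots,u^d)=\Div\big(\mathsf A(\nabla u^2,\dots,\nabla u^d)^Tu^1\big),
\]
with $\mathsf A$ multilinear and $\mathsf AN$ containing only tangential derivatives. Expand $(\det F)_{k+1}=0$, and in each term take as $u^1$ a factor with the most time derivatives. This gives
\[
\Div(A^Tw+K^0)=0,\qquad K^0=(k+1)A_1^Tz+K^1 .
\]
Here $K^1$ is a sum of products $\eta_{j_1}\nabla\eta_{j_2}\cdots\nabla\eta_{j_d}$ with $\sum j_i=k+1$ and $j_i\le j_1\le k-1$. By \eqref{weights}, the fields $K^0,K^0_t,K^0_{tt}$ have weights $k-2,k-1,k$.

On $\Gamma$, consider
\[
E=K^0\cdot N-(k+1)|\nu|n_1\cdot z=(k+1)(\log|\nu|)_t\,\nu\cdot z+K^1\cdot N .
\]
Then $E,E_t,E_{tt}$ also have weights $k-2,k-1,k$. The only factor not covered by \eqref{weights} is $\nu\cdot w_t$ in $E_{tt}$. It lies in $H^{-1/2}(\Gamma)$, because $\Div(A^Tw_t)=-\Div(A_1^Tw+K^0_t)$ lies in $L^2$.

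Let $c(t)$ be the mean of $E$, and solve $\Delta\chi=0$ with $\pa_N\chi=E-c$. Set $K=K^0-\nabla\chi$. The bounds for $K$, $K_t$ and $K_{tt}$ follow from the Neumann problem. Those for $Y$ follow from $Y=(FK)_t-F_tW$.
\end{proof}

In particular, $\|W\|_\cV$ and $\|w\|_1+\sqrt\sigma|n\cdot\bn w|_0$ control each other up to a constant $C$.

\subsection{The top-order identity}\label{ss:top}

\begin{proposition}\label{p:top}
For every $\Phi\in\cV$,
\begin{equation}\label{top}
\frac d{dt}\int_\Omega f_k\cdot F\Phi-\int_\Omega f_k\cdot F_t\Phi=\sQ(W,\Phi)+S(\Phi)+R(\Phi),\qquad R(\Phi)=\int_\Omega\sR:\nabla(F\Phi),
\end{equation}
where $\|S\|_{\cH'}+\|\sR\|_1+\|\sR_t\|_0\le C$. In these norms, $S$, $\sR$ and $\sR_t$ are Lipschitz functions of $(\bU,w)$.
\end{proposition}

\begin{proof}
By density we may take $\Phi$ smooth. Put $\phi=F\Phi$. Since $f=-\Div\cT+A\nabla p$, with $\cT N=0$ and $p=\sigma\kappa$ on $\Gamma$, the left side of \eqref{top} equals
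\begin{equation}\label{three}
\int_\Omega\cT_{k+1}:\nabla\phi+\sum_{i=1}^{k+1}\binom{k+1}i\int_\Omega A_i\nabla p_{k+1-i}\cdot\phi+\sigma\int_\Gamma\kappa_{k+1}\,\Phi\cdot N .
\end{equation}
To justify this, integrate by parts after $k$ time derivatives, when all terms are functions, and then differentiate the resulting scalar identity once more. The last integral is a duality pairing.

The products $A_i\nabla p_{k+1-i}$ have weight $k$, so the middle sum goes into $S$. Next,
\[
\cT_{k+1}=\nabla w-\beta A'[\nabla w]-\beta_{k+1}A+\sR^0,
\]
where $\sR^0$ and $\sR^0_t$ have weights $k-1$ and $k$. The term with $\beta_{k+1}$ drops out because $A:\nabla\phi=0$. Substituting $w=FW-FK$ gives the interior part of $\sQ(W,\Phi)$, plus $R(\Phi)$ with
\[
\sR=\sR^0-\nabla(FK)+\beta A'[\nabla(FK)].
\]

For the last term of \eqref{three}, write $\equiv$ for equality up to terms that have weight $k-1$ after multiplication by $\sigma$. Such terms lie in $H^{1/2}(\Gamma)$ and go into $S$. We claim that
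\begin{equation}\label{curv}
\kappa_{k+1}\equiv-\Delta_g\theta .
\end{equation}
Differentiate $\kappa=e^a\cdot\pa_an$. By Lemma \ref{l:n}, for $1\le i\le k$ the product $\sigma e^a_i\cdot\pa_an_{k+1-i}$ has weight $(i-1)+(k-i)=k-1$. Both $e^a_{k+1}-(e^a)'[w]$ and $\rho:=n_{k+1}-n'[w]$ have weight $k-1$. Hence
\[
\kappa_{k+1}-\kappa'[w]\equiv\Div_g\rho\equiv\Div_g\big((\rho\cdot\pa_a\eta)e^a\big).
\]
Differentiating $n\cdot\pa_a\eta=0$ gives
\[
\rho\cdot\pa_a\eta=-\sum_{i=1}^k\binom{k+1}in_i\cdot\pa_a\eta_{k+1-i}.
\]
For $i\ge2$, the product $\sigma n_i\cdot\pa_a\eta_{k+1-i}$ has weight $(i-2)+(k-i)=k-2$. For $i=1$, write $n_1\cdot\pa_az=\pa_a(n_1\cdot z)-\pa_an_1\cdot z$, and note that $\sigma\pa_an_1\cdot z$ has weight $k-2$. Therefore
\[
\kappa_{k+1}\equiv\kappa'[w]-(k+1)\Delta_g(n_1\cdot z).
\]
Now \eqref{geom} gives \eqref{curv}, since $\sigma\Delta_gn$ has weight $0$.

Finally, $\theta=FW\cdot n-c/|\nu|$ and $\Delta_g(c/|\nu|)\equiv0$. Since $\Phi\cdot N\,dS=\phi\cdot n\,dS_g$, integration by parts on $\Gamma$ yields the boundary part of $\sQ(W,\Phi)$.
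\end{proof}

\subsection{Synthesis}

\begin{theorem}\label{t:unif}
There is $T>0$, depending only on $M_0$ and $c_0$, such that for small $\ep$ the solutions of Proposition \ref{p:data} exist on $[0,T]$ and satisfy $\mu\ge c_0/2$ and $\fE\le C_0$.
\end{theorem}

\begin{proof}
Assume that on $[0,T]$
\begin{equation}\label{boot}
\|\bU\|_\bJ+\|w\|_1+\|W\|_\cV+\ep\sum_{j\le k}\|f_{j+1}\|_{k-j}\le M .
\end{equation}
Then $\low{\pa_t\bU}\le C$, so $\low{\bU(t)-\bU(0)}\le CT$ and $\mu\ge c_0/2$ for small $T$. The curve is smooth in time, so the left side of \eqref{top} is $\int f_{k+1}\cdot F\Phi$. Differentiating \eqref{approx} $k$ times gives
\begin{equation}\label{eqk}
FW_t=h^\ep_k+Y-f_k-2\ep f_{k+1}-\ep^2f_{k+2}.
\end{equation}

\emph{Step 1: the bound for $w_t$.} Apply \eqref{lip} at two nearby times. It gives $\|\pa_t\bU\|_\bJ\le C/\ep$, and hence $\|S_t\|_{\cH'}\le C(\ep^{-1}+\|W_t\|_1)$. Differentiate \eqref{top} in time, take $\Phi=W_t$, and multiply by $\ep^2$. By \eqref{boot} and \eqref{eqk}, $\ep^2f_{k+2}+FW_t$ is bounded in $L^2$. We obtain
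\[
\|FW_t\|_0^2+\ep^2\sQ(W_t,W_t)\le C\|W_t\|_0+C\ep^2\|W_t\|_\cV(1+\|W_t\|_0).
\]
For small $\ep$, G\aa rding's inequality gives $\|W_t\|_0\le C$. Thus $\|w_t\|_0+\|Y_t\|_0\le C$.

\emph{Step 2: the energy estimate.} Take $\Phi=W_t$ in \eqref{top} and use \eqref{eqk}. Dropping the dissipation $2\ep\|f_{k+1}\|_0^2$, we find
\[
\frac d{dt}\Big[\frac12\sQ(W,W)+R(W)+\frac12\|f_k\|_0^2+\frac{\ep^2}2\|f_{k+1}\|_0^2-\int_\Omega f_k\cdot(h^\ep_k+Y)\Big]\le C+\|f_k\|_0\|h^\ep_{k+1}\|_0 .
\]
The quantities $\|W\|_0$, $\|R\|_{\cV'}$, $\|Y\|_0$, $\|K\|_1$ and $\|F\|_k$ are at most $C_0+CT$, by integration in time. The form $\sQ$ differs from its initial value by at most $CT$. Choose $T$ so that $CT$ is small in terms of $C_0$. G\aa rding's inequality at $t=0$ and Young's inequality then give
\[
\|W\|_\cV+\|w\|_1+\|f_k\|_0+\ep\|f_{k+1}\|_0\le C_0 .
\]

\emph{Step 3: spatial derivatives.} Use \eqref{lip} with $\tilde\bU=\bU(0)$:
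\[
\|U_j\|_{\bX^{k-j}}\le C_0(1+\|f_j\|_{k-j})+CT .
\]
For $j=k$ the right side is bounded by Step 2. For $j<k$, solve $(1+\ep\pa_t)^2f_j=h^\ep_j-\eta_{j+2}$ as an equation in time. This gives
\[
\sup_t\big(\|f_j\|_{k-j}+\ep\|f_{j+1}\|_{k-j}\big)\le C_0+C_0\sup_t\|\eta_{j+2}\|_{k-j}.
\]
Descending induction on $j$ bounds the left side of \eqref{boot} by $C_0$.

Choose $M=2C_0$, then $T$, and then $\ep$. The bootstrap closes. Since $\|U_t\|_{\bX^k}\le C/\ep$, the state converges at the end of any existence interval within $[0,T]$, and its limit is constrained with $\mu>0$. By \eqref{ode}, $U_t$ converges too, so the solution continues to time $T$.
\end{proof}

\section{Local well-posedness for the elastodynamic system}\label{s:lwp}

\begin{proof}[Proof of Theorem \ref{t:lwp}: existence and continuity in time]
By Theorem \ref{t:unif}, a subsequence of the approximate solutions converges weakly-$*$ in the norms of $\fE$, and $\eta$ converges in $C([0,T];H^s)$ for $s<m$. Since $k\ge2$, both $\ep f_t$ and $\ep^2f_{tt}$ tend to zero in $L^\infty L^2$. The limit solves \eqref{main}, with $\fE\le C_0$ and $\mu\ge c_0/2$.

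For any solution we have $f_k=h_k+Y-FW_t$. So \eqref{top} is equation \eqref{lin} with
\begin{equation}\label{sources}
S^1(\Phi)=\int_\Omega(h_{k+1}+Y_t)\cdot F\Phi+\int_\Omega FW_t\cdot F_t\Phi-S(\Phi),\qquad S^2=-R .
\end{equation}
Lemma \ref{l:lin} gives $W\in C\cV\cap C^1\cH$. Hence $w\in CH^1$, $w_t\in CL^2$ and $\sqrt\sigma\,n\cdot\bn w\in CL^2(\Gamma)$. Apply \eqref{lip} at two times, with $f_j=h_j-\eta_{j+2}$. Descending induction on $j$ gives $\bU\in C\bJ$. The initial jet satisfies \eqref{rec}, so it is the prescribed one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit} and of uniqueness]
We use only that $\tilde\eta$ has bounded energy, so the argument also proves uniqueness.

Put $X=(\nabla u,u_t)$. Then $\|X\|_0\le C\delta$ and $\|X\|_{m-1}\le C$. As $m$ is an integer, $m\ge\frac d2+\frac52$. The Agmon and trace inequalities therefore give
\begin{equation}\label{agmon}
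\|X\|_{L^\infty}|X|_1+\|u\|_{L^\infty}|X|_2\le C\delta .
\end{equation}
Indeed, both products are bounded by $C\delta^{2-(d+3)/(2m-2)}$. The one exception is the second product when $d=2$, where the exponent is smaller by an arbitrarily small amount and still exceeds $1$.

Let $\bar A=\int_0^1\cof(F+s\nabla u)\,ds$ and $V=\bar A^Tu$. Then $\Div V=\det\tilde F-\det F=0$. Write $V=A^Tu+Z$, where $Z=(\bar A-A)^Tu$. We have
\begin{equation}\label{Z}
\|Z\|_1+\|Z_t\|_1+\|Z_{tt}\|_0+|Z\cdot N|_1+|Z_t\cdot N|_1\le C\delta .
\end{equation}
The interior bounds hold because $\nabla^2u$, $\nabla u_t$ and $u_{tt}$ have weight $0$, while $\nabla u_{tt}$ has weight $1$. The boundary bounds follow from \eqref{agmon}, since $Z\cdot N=c\,\bn u\,u$ with $c$ and $c_t$ of weight $0$.

Subtract the two equations and test with $F\Phi$, where $\Phi\in\cV$:
\[
\int_\Omega u_{tt}\cdot F\Phi+(\tilde\cT-\cT):\nabla(F\Phi)+\int_\Gamma(\tilde\sigma\tilde\kappa-\sigma\kappa)\Phi\cdot N=\int_\Omega\big(\tilde h-h-(\tilde A-A)\nabla\tilde p\big)\cdot F\Phi .
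\]
Expand $\tilde\cT$ and $\tilde\kappa$ about $\eta$, use \eqref{geom}, and substitute $u=F(V-Z)$. Then $V$ satisfies \eqref{lin}. The source $S^1$ contains the right side above, the lower-order terms from $u_{tt}$, and the boundary term $\sigma u\cdot\Delta_gn+(\tilde\sigma-\sigma)\tilde\kappa\in H^{1/2}(\Gamma)$. Thus
\[
\|S^1\|_{\cH'}\le C\big(\delta+\|\tilde h-h\|_0+\tilde\sigma-\sigma\big).
\]
The source $S^2$ consists of $\sQ(Z,\Phi)$, the quadratic remainder of $\cT$, and $\sigma\int_\Gamma\mathcal R\,\Phi\cdot N$, where
\[
\mathcal R=e^a\cdot\pa_a\big(\tilde n-n-n'[u]\big)+\big(\tilde e^a-e^a-(e^a)'[u]\big)\cdot\pa_an+(\tilde e^a-e^a)\cdot\pa_a(\tilde n-n).
\]

We claim that $\|S^2\|_{\cV'}+\|S^2_t\|_{\cV'}\le C\delta$. For the first two parts this follows from \eqref{Z} and the boundedness of $\nabla u$ and $\nabla u_t$. The two Taylor remainders in $\mathcal R$ have the form $c\,\bn u\,\bn u$. By \eqref{agmon}, they and their time derivatives are $O(\delta)$ in $L^2(\Gamma)$. So the first two terms of $\mathcal R$, and their time derivatives, are $O(\delta)$ in $H^{-1}(\Gamma)$.

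For the third term, Lemma \ref{l:n} and $\sigma\le\tilde\sigma$ show that $\sigma\bn(\tilde n-n)$ and its time derivative have weight $0$. Also $|\tilde e^a-e^a|_{-1/2}\le C\delta$. It remains to treat the case in which $\pa_t$ falls on $\tilde e^a-e^a$. Since $(\tilde e^a-e^a)_t$ has weight $0$, this term is bounded in $\cV'$ by $C\sqrt\sigma|\tilde n-n|_0$. If $\|\nabla u\|_{L^\infty}$ is small, the identity $(\tilde n-n)\cdot\pa_a\tilde\eta=-n\cdot\pa_au$ bounds this by $C\delta$. Otherwise $\delta$ is bounded below, and the bound is trivial. This proves the claim.

Finally, by \eqref{Z},
\[
\delta(t)\le C(\|V\|_\cV+\|V_t\|_0)+C\delta(0)+C\int_0^t\delta .
\]
Lemma \ref{l:lin} and Gronwall's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lwp}: continuous dependence]
Let $U^\ell$ be solutions whose data converge to those of $U$, and set
\[
\mathsf d_\ell(t)=\|\bU^\ell-\bU\|_\bJ+\|W^\ell-W\|_\cV+\|W^\ell_t-W_t\|_0 .
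\]
By Theorem \ref{t:limit} and interpolation, $\eta^\ell\to\eta$ in $CH^{m-1}$.

Shrink $T$ slightly, and let $W^{(\alpha)}$ be the time mollification of $W$ at scale $\alpha$. Apply Lemma \ref{l:lin} to $W^\ell-W^{(\alpha)}$, with the forms of $U^\ell$. The sources \eqref{sources} are Lipschitz functions of the jets, so they contribute $o(1)+C\int_0^t\mathsf d_\ell$. The differences of the forms, applied to $W^{(\alpha)}$, contribute at most
\[
C\int_0^t\mathsf d_\ell+C_\alpha\sup_t\|\eta^\ell-\eta\|_{m-1}.
\]
The mollification error tends to zero with $\alpha$. Letting $\ell\to\infty$ and then $\alpha\to0$, we see that the last two terms of $\mathsf d_\ell$ are at most $o(1)+C\int_0^t\mathsf d_\ell$.

By integration in time, the same bound holds for $\low{\bU^\ell-\bU}$, $\|K^\ell-K\|_1$ and $\|Y^\ell-Y\|_0$. It then holds for $\|\bU^\ell-\bU\|_\bJ$, by \eqref{lip} and descending induction. Gronwall's inequality gives $\sup\mathsf d_\ell\to0$.
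\end{proof}

\section{Non-existence beyond Biot's threshold}\label{s:ill}

In this section $\sigma=0$. The recursion \eqref{rec} then defines a smooth map from pairs $(\eta_0,\eta_1)\in H^m\times H^{m-1}$ with $\det F$ near $1$ to jets. The set $\cD$ is the zero set of
\[
\cK(\eta_0,\eta_1)=\Big(\det F-1,\ A:\nabla\eta_1,\ \big((\Pi F^TFN)_j\big)_{j\le k}\Big)\in H^{m-1}\times H^{m-2}\times\prod_{j\le k}H^{k+1/2-j}(\Gamma).
\]

\subsection{The manifold of compatible data}

\begin{lemma}\label{l:sub}
At each point of $\cD$ the derivative of $\cK$ is onto. An element $(0,0,y)$ has a preimage $(u_0,u_1)$ with $u_0|_\Gamma=0$.
\end{lemma}

\begin{proof}
The first two components can be prescribed by solving divergence equations on $\eta_0(\Omega)$. So it suffices to prove the second statement. The linearized jets $(u_j,\pi_j)$ satisfy the time derivatives of
\begin{equation}\label{linjet}
u_{tt}=\Delta u-A\nabla\pi-A'[\nabla u]\nabla q,\qquad A:\nabla u=0,\qquad \pi|_\Gamma=2FN\cdot\pa_Nu .
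\end{equation}
We must arrange that $\pa_t^j\,\mathsf t(u)=y_j$, where $\mathsf t(u)=\Pi(\nabla u^TFN+F^T\pa_Nu)$.

For $\tau\ge1$ we use the norms
\[
\|u\|_{s,\tau}=\|u\|_s+\tau^s\|u\|_0,\qquad |u|_{s,\tau}=|u|_s+\tau^s|u|_0,\qquad \|r\|^*_{s,\tau}=\|r\|_{s-1}+\tau^s\|r\|_{-1}.
\]
The trace and extension theorems hold uniformly in $\tau$, and so does the Dirichlet estimate
\begin{equation}\label{dir}
\|\nabla\pi\|_{s,\tau}\le C\big(\|\Div(A^TA\nabla\pi)\|^*_{s,\tau}+|\pi|_{s+1/2,\tau}\big).
\end{equation}
Normalize $\sum_j|y_j|_{k+1/2-j,\tau}=1$, and call a quantity \emph{small} if it is $O(\tau^{-1})$.

\emph{Step 1: a local construction.} We construct $\hat u_0,\hat u_1$ with zero trace, with $A:\nabla\hat u_i=0$, and with $\|\hat u_i\|_{m-i,\tau}\le C$. With $\hat u_{j+2}:=\Delta\hat u_j$, they will also satisfy
\begin{equation}\label{hat}
\Pi F^T\hat u_j=0,\qquad\mathsf t(\hat u_j)=y_j\qquad\text{on }\Gamma,\quad j\le k .
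\end{equation}
The traces $\pa_N^l\hat u_i$, for $1\le l<m-i$, are chosen successively. The component along $\nu$ is fixed by $\pa_N^{l-1}(A:\nabla\hat u_i)=0$. The tangential components are fixed by the first condition in \eqref{hat} if $l$ is even, and by the second if $l$ is odd. Any components left free are set to zero.

Extend these traces to $\Omega$. The extension $u$ has $A:\nabla u\in H_0^{m-i-1}$, with mean zero. Remove this divergence by Bogovski\u\i's operator on $\eta_0(\Omega)$. That operator maps mean-zero $H_0^{s-1}$ to $H_0^s$, and its value on $\Div X$ is bounded in $L^2$ by $C\|X\|_0$ when $X$ has zero trace \cite[Section III.3]{Gal}. So the traces and the weighted bounds are preserved.

\emph{Step 2: the nonlocal terms.} Take $u_0=\hat u_0$ and $u_1=\hat u_1+A\nabla\chi$, where $\chi|_\Gamma=0$ and $\Div(A^TA\nabla\chi)=-A_1:\nabla\hat u_0$. We claim that $\|u_j-\hat u_j\|_{m-j,\tau}$ is small for $j\le k$, and that $\|\nabla\pi_j\|_{k-j,\tau}$ is small for $j\le k-2$.

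Consider a term of \eqref{linjet} in which $i\ge1$ time derivatives fall on a coefficient. By \eqref{weights} the coefficient costs $i-1$ derivatives, while the other factor has $i$ to spare. This applies to both parts of each weighted norm; for $\|\cdot\|_{-1}$ use $A_i:\nabla u=\Div(A_i^Tu)$. The spare derivative gives a factor $\tau^{-1}$. The same gain occurs for the first-order term $A'[\nabla u]\nabla q$. It also occurs for the commutator $[\Delta,A]:\nabla u$, whose $H^{-1}$ norm is at most $C\|u\|_1$. In particular, $u_1-\hat u_1$ and $\|A:\nabla\hat u_j\|^*_{m-j,\tau}$ are small.

Suppose that the claim holds for $u_0,\dots,u_{j+1}$ and for $\pi_0,\dots,\pi_{j-1}$. Then $\Div(A^TA\nabla\pi_j)$ equals $A:\nabla\hat u_{j+2}$ up to small terms, so it is small. On $\Gamma$, the field $\hat u_j$ is parallel to $n$. Up to small terms, therefore,
\[
\pi_j=2FN\cdot\pa_N\hat u_j=2\beta\big(A:\nabla\hat u_j-\kappa\,\hat u_j\cdot n\big).
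\]
This is zero for $j\le1$ and small for $j\geq2$. By \eqref{dir}, $\nabla\pi_j$ is small, and hence so is $u_{j+2}-\hat u_{j+2}$. The claim follows.

We conclude that $\pa_t^j\,\mathsf t(u)-y_j$ is small. For large $\tau$, the linear map $y\mapsto(\pa_t^j\,\mathsf t(u))_j$ is thus invertible.
\end{proof}

So $\cD$ is a smooth manifold. Moreover, near any of its points, the distance to $\cD$ is at most $C\|\cK\|$.

\subsection{Proof of Theorem \ref{t:ill}}
Let $\mathcal B_M$ be the set of data in $\cD$ that have a solution on $[0,1/M]$ with $\fE\le M$. For (i) it suffices to show that $\mathcal B_M$ is nowhere dense in $\{\fr<r_*\}$. Suppose instead that it is dense in a neighbourhood of a datum $D$ with $\fr<r_*$. Choose $x_0\in\Gamma$ at which $r(\xi)<r_*$ for some $\xi$, and use the coordinates $y$ of Section \ref{ss:half}.

\emph{Step 1: a decaying half-space solution.} For $\xi$ in the open cone where $r(\xi)<r_*$, set
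\[
\gamma(\xi)^2=\beta r_*^2|\xi|^2-B\xi\cdot\xi>0 .
\]
Adding $\gamma^2\|u\|_0^2$ to $Q_\infty$ replaces $r$ by $r_*$ in \eqref{square}. The resulting form is nonnegative, and it has a null vector $\phi_\xi$ whose normal component is
\[
\varphi=c_1e^{-|\xi|y_d}+c_2e^{-r_*|\xi|y_d},\qquad (1+r_*)\varphi'(0)=(1-r_*)|\xi|\varphi(0),\qquad\varphi(0)=1 .
\]
The boundary relation forces $c_2\ne0$. Take a nonzero smooth $\chi$ supported in a small ball in the cone, and put
\[
\Theta(t,y)=\operatorname{Re}\int\chi(\xi)e^{-\gamma(\xi)t+i\xi\cdot y'}\phi_\xi(y_d)\,d\xi .
\]
This field is divergence free and decays exponentially in $t$. For every divergence-free $u\in H^1(\R^d_+)$ it satisfies
\begin{equation}\label{mode}
Q_\infty(u,\Theta)=-\int u\cdot\Theta_{tt}.
\end{equation}

The vorticity of $\Theta$ comes only from the $c_2$ term, on which $\Delta_B=B_{ij}\pa_i\pa_j$ acts as $\gamma^2$. Write $m=2s+i$ with $i\in\{0,1\}$. Then $\Delta_B^s\Theta(0)$ is not a gradient. So there is a divergence-free $\psi\in C_c^\infty(\R^d_+)$ such that
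\begin{equation}\label{pair}
\int\Delta_B^s\psi\cdot\Theta(0)\ne0 .
\end{equation}

\emph{Step 2: perturbed data.} Let $u_i^\lambda(x)=\lambda^{d/2-m+i}\psi(\lambda y)$ and $u^\lambda_{j+2}=\Delta u_j^\lambda$, with $u_j^\lambda=0$ for $j$ of the other parity. As $\lambda\to\infty$, the field $u_j^\lambda$ is bounded in $H^{m-j}$, tends to zero in $H^{m-j-1}$, and vanishes near $\Gamma$. Also $A:\nabla u_j^\lambda\to0$ in $H^{m-j-1}$, because $A(x_0):\nabla u^\lambda_j=0$ and the support shrinks to $x_0$.

Fix a small $\alpha>0$. By Lemma \ref{l:nonlin}, the jets $(\eta_j+\alpha u_j^\lambda,q_j)$ satisfy the compatibility conditions up to errors that tend to zero. For the two highest derivatives of $\det F$ we use compactness, since the terms other than $A:\nabla\eta_j$ are one derivative smoother than required. By \eqref{rec} and Lemma \ref{l:sub}, there are points of $\cD$ whose jets differ from these by $o(1)$. By density we may take these points in $\mathcal B_M$.

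Consider the corresponding solutions. For almost every $t$ their jets are given by the recursion \eqref{rec}, which is weakly continuous on bounded sets. So they attain their initial jets weakly, and
\begin{equation}\label{init}
w(0)=\eta_{m-1}+o(1)\ \text{ in }H^1,\qquad w_t(0)=\eta_m+\alpha\lambda^{d/2}(\Delta_B^s\psi)(\lambda y)+o(1)\ \text{ in }L^2 .
\end{equation}

\emph{Step 3: blow-up.} The functions $\lambda^{1-d/2}w(t/\lambda,x_0+F(x_0)^{-1}y/\lambda)$ have space-time gradients bounded in $L^\infty_tL^2$. Along a subsequence, these gradients converge weakly to the gradient of a field $\bar w$ on $[0,\infty)\times\R^d_+$. Under this scaling, a fixed $L^2$ function tends weakly to zero, and so does any sequence bounded in $H^1$. By \eqref{init} and the identity $A:\nabla w=-\Div K$, we can therefore normalize $\bar w$ so that
\[
\bar w(0)=0,\qquad\Div\bar w=0,\qquad\bar w_t,\ \nabla\bar w\in L^\infty_tL^2 .
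\]

Let $\Psi\in C_c^\infty([0,\infty)\times\R^d)$ be divergence free. Use $\Phi=\lambda^{d/2}F(x_0)^{-1}\Psi(\lambda t,\lambda y)$ as a time-dependent test function in \eqref{top}, with $f_k=h_k-w_t$. The terms with $S$ and $h_{k+1}$ vanish in the limit, since the time interval has length $O(1/\lambda)$. The terms with $\sR$ and $\nabla(FK)$ vanish because these fields are bounded in $H^1$. The coefficients converge uniformly to their values at $x_0$. We obtain
\[
\alpha\int\Delta_B^s\psi\cdot\Psi(0)+\iint\bar w_t\cdot\Psi_t=\int_0^\infty Q_\infty(\bar w,\Psi)\,dt .
\]
By density we may take $\Psi=\Theta$. By \eqref{mode} and $\bar w(0)=0$, the right side is then $\iint\bar w_t\cdot\Theta_t$. This contradicts \eqref{pair} and proves (i).

\emph{Step 4: proof of} (ii). If $\fr(\eta_0)>r_*$, Theorem \ref{t:lwp} applies to all nearby data. If $\fr(\eta_0)<r_*$, part (i) and Baire's theorem give nearby data with no solution.

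Suppose that $\fr(\eta_0)=r_*$, with the minimum attained at $(x_0,e)$. On $\cD$ we have $|Fe|/|FN|=|Fe|\,|\nu|$, which depends only on $\eta_0|_\Gamma$. Choose a smooth divergence-free field $X$ with $\nabla X=d\,n\otimes n-I$ at $\eta_0(x_0)$. By Lemma \ref{l:sub}, there is a tangent vector $(u_0,u_1)$ to $\cD$ with $u_0=X\circ\eta_0$ on $\Gamma$. Along it, $\log(|Fe|\,|\nu|)$ has derivative $-d$ at $x_0$. So the datum is a limit of points of $\cD$ with $\fr<r_*$, and we are back in the previous case. \qed

\section*{Appendix. Preparation of the initial data}

We prove Proposition \ref{p:data}. Let $\bU^*$ be the given jet, and let $W^*\in\cV$ be its good unknown.

\subsection*{Approximating the jet}
The formula for $K(\bU)$ in Lemma \ref{l:good} defines a smooth map from a neighbourhood of $\bU^*$ in $\bJ$ to $H^2$. Given $W\in\cV$, set $\eta_{k+1}=(A^T)^{-1}(W-K(\bU))$. With $W$, $\varphi\in L^2$ and $h\in\cG$ as parameters, define
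\[
\mathcal F_j=\cN_j(\bU)+(\eta_{j+2}-h_j(0),0,0,0)\quad(j<k),\qquad\mathcal F_k=\cN_k(\bU)-(\varphi,0,0,0).
\]
Then $\mathcal F=0$ at $\bU^*$, for the parameters $(W^*,f_k^*,h)$.

By Lemma \ref{l:nonlin}, $D_\bU\mathcal F$ is a compact perturbation of an upper triangular operator with the invertible diagonal entries $\cL+\lambda\cI$. So it is Fredholm. The derivative of $(\cN_j+\lambda\cI U_j)_j$ is lower triangular with the same diagonal, so the last three components of $D_\bU\mathcal F$ are jointly onto. Hence the range of $D_\bU\mathcal F$ has a finite-dimensional complement $\mathcal Z$ whose elements have smooth first components and no others.

Choose smooth $W^\ell\to W^*$ in $\cV$, smooth $\varphi^\ell\to f_k^*$ in $L^2$, and $h^\ell\in C^\infty_tH^k$ with $h^\ell\to h$ in $\cG$. The implicit function theorem gives jets $\bU^\ell\to\bU^*$ with $\mathcal F\in\mathcal Z$ and $\mathcal F\to0$. These jets are constrained. The corresponding fields $w^\ell=\eta_{k+1}$ satisfy $(\det F)_{k+1}=0$.

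\subsection*{Regularity}
We claim that $U_j^\ell\in\bX^k$ for all $j\le k$. Suppose that $U^\ell_j\in\bX^{k-(j-l)_+}$ for all $j$, as is the case for $l=0$. The weights in \eqref{weights} then drop by $l$, though not below zero. So $\cN_j-\cL U_j$ lies in $\bY^{k-(j-1-l)_+}$ for $j\ge1$, and $w^\ell$ has weight $(k-2-l)_+$. Proposition \ref{p:ell}, applied for $j=k,k-1,\dots,1$, gives the hypothesis with $l+1$ in place of $l$. This proves the claim. It also follows that $w^\ell\in H^{k+1}\subset H^3$.

\subsection*{The force and the last time derivative}
Fix $\ell$ and use the jet $\bU^\ell$. Add to $h^\ell$ a polynomial in $t$ of degree $k-1$ so that the resulting force $h^\ep$ satisfies
\[
h_j^\ep(0)=\eta_{j+2}+f_j+2\ep f_{j+1}+\ep^2f_{j+2}\quad(j\le k-2),\qquad h^\ep_{k-1}(0)=w^\ell+f_{k-1}+2\ep f_k .
\]
The coefficients of this polynomial are components of $\mathcal F\in\mathcal Z$, plus terms that are $O_\ell(\ep)$ in $H^k$. The solution of \eqref{ode} with initial values $U_0^\ell,U_1^\ell$ is constrained and has the initial jet $\bU^\ell$.

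Its next derivative satisfies $\zeta+\ep^2f_{k+1}(0)=0$, where $\zeta=w(0)-w^\ell$. Thus
\[
(\cL+\ep^{-2}\cI)(\zeta,q_{k+1}(0))=(y_1,0,y_3,y_4),
\]
with $y_1,y_3,y_4$ in $L^2$ and independent of $\ep$. By \eqref{green} and Lemma \ref{l:gard},
\[
\ep^{-2}\|\zeta\|_0^2+\|\zeta\|_1^2+\sigma|\zeta\cdot n|_1^2\le C_\ell\|\zeta\|_0^{1/2}\|\zeta\|_1^{1/2}.
\]
Therefore
\[
\|\zeta\|_1+\sqrt\sigma|\zeta\cdot n|_1+\ep\|f_{k+1}(0)\|_0\le C_\ell\sqrt\ep .
\]
For $j<k$ we also have $\ep\|f_{j+1}(0)\|_{k-j}\le C_\ell\ep$. Choosing $\ep=\ep_\ell$ small enough completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} \textbf{17} (1964), 35--92.

\bibitem{Biot} M. A. Biot. Surface instability of rubber in compression. \emph{Appl. Sci. Res. A} \textbf{12} (1963), 168--182.

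\bibitem{DH} C. M. Dafermos, W. J. Hrusa. Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics. \emph{Arch. Ration. Mech. Anal.} \textbf{87} (1985), 267--292.

\bibitem{DO} M. A. Dowaikh, R. W. Ogden. On surface waves and deformations in a pre-stressed incompressible elastic solid. \emph{IMA J. Appl. Math.} \textbf{44} (1990), 261--284.

\bibitem{ES1} D. G. Ebin, S. R. Simanca. Small deformations of incompressible bodies with free boundary. \emph{Comm. Partial Differential Equations} \textbf{15} (1990).

\bibitem{ES2} D. G. Ebin, S. R. Simanca. Deformations of incompressible bodies with free boundaries. \emph{Arch. Ration. Mech. Anal.} \textbf{120} (1992), 61--97.

\bibitem{Gal} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed. Springer, 2011.

\bibitem{GL} X. Gu, Z. Lei. Local well-posedness of free-boundary incompressible elastodynamics with surface tension via vanishing viscosity limit. \emph{Arch. Ration. Mech. Anal.} \textbf{245} (2022), 1285--1338. arXiv:2008.13354.

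\bibitem{GM} X. Gu, Y. Mei. Vanishing viscosity limits for the free boundary problem of compressible viscoelastic fluids with surface tension. \emph{Sci. China Math.} \textbf{66} (2023).

\bibitem{GW} X. Gu, F. Wang. Well-posedness of the free boundary problem in incompressible elastodynamics under the mixed type stability condition. \emph{J. Math. Anal. Appl.} \textbf{482} (2020), 123529.

\bibitem{HR} W. J. Hrusa, M. Renardy. An existence theorem for the Dirichlet problem in the elastodynamics of incompressible materials. \emph{Arch. Ration. Mech. Anal.} \textbf{102} (1988), 95--117.

\bibitem{LWZ} H. Li, W. Wang, Z. Zhang. Well-posedness of the free boundary problem in incompressible elastodynamics. \emph{J. Differential Equations} \textbf{267} (2019). arXiv:1802.08819.

\bibitem{Lin} H. Lindblad. Well-posedness for the linearized motion of an incompressible liquid with free surface boundary. \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 153--197.

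\bibitem{LM} J.-L. Lions, E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications I}. Springer, 1972.

\bibitem{Sim} S. R. Simanca. The vibrations of thin plates. arXiv:2007.03457.

\bibitem{Xu1} L. Xu. On the free-boundary incompressible elastodynamics with and without surface tension. arXiv:2411.01124.

\bibitem{Xu2} L. Xu. Local well-posedness of the free-boundary problem in incompressible elastodynamics with surface tension. arXiv:2411.14840.

\end{thebibliography}
\end{document}
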